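\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cb}{c_{\rm bir}}
\newcommand{\Cl}{{\rm Cl}_{\qq}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Birational complexity in arbitrary index]{Birational complexity of log Calabi--Yau pairs of arbitrary index}
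\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E05, 14J32; Secondary 14E30.}

\begin{abstract}
For every dimension $n$ and every index $I$, we determine the set of birational complexities of log Calabi--Yau pairs of coregularity zero. When $n\geq 3$, this set is $\{0,2,3,\dots,n\}$ for $I=1$, it is $\frac12\zz\cap[0,n]$ for $I=2$, and it is $\frac1I\zz\cap[0,n)$ for $I\geq 3$. For $I\geq 2$, we also find all the values on varieties of Fano type, with no assumption on the coregularity. The main tools are an adjunction inequality for the birational complexity and a rigidity criterion for fractional boundaries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log Calabi--Yau pair $(X,B)$ usually has many crepant birational models, and one would like to know how close to a toric pair they can get. Closeness is measured by the complexity
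\[
c(X,B):=\dim X+\dim_\qq\Cl(X)-|B|,
\]
in which $|B|$ denotes the total of the coefficients of $B$. By~\cite{BMSZ18}, this number is never negative, and $X$ is toric as soon as it is less than one. Its minimum over the log Calabi--Yau crepant birational models of $(X,B)$ is the birational complexity $\cb(X,B)$ of Mauri and Moraga~\cite{MM24}. They proved that $0\leq \cb(X,B)\leq n$ for $n$-dimensional pairs of coregularity zero, and that the value $n$ occurs for $n\geq 3$, with index one or two depending on the parity of $n$. They left open which other values occur; see also~\cite[\S 7]{Mor26a}.

This article solves that problem for each index separately. We write $\VV(n,I)$ for the set of birational complexities of log Calabi--Yau pairs of dimension $n$, coregularity zero, and index exactly $I$. The toric models of Gross, Hacking, and Keel~\cite[Proposition 1.3]{GHK15} give $\VV(2,1)=\{0\}$. The next case is due to Moraga~\cite[Theorem 1.2 and \S 6]{Mor24b}.

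\begin{theorem}[Moraga]\label{thm:moraga}
We have $\VV(3,1)=\{0,2,3\}$.
\end{theorem}

Later, Enwright, Li, and Y\'a\~nez showed that pairs of index one and complexity one have toric models~\cite[Theorems 2 and 6]{ELY25}. Hence $1\notin\VV(n,1)$ for all $n$. Our main theorem removes the hypotheses on the dimension and on the index from Theorem~\ref{thm:moraga}.

\begin{theorem}\label{thm:main}
We have $\VV(1,I)=\{0\}$ for all $I$. For $n\geq 2$, the set $\VV(n,I)$ is given by the following table:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & n=2 & n\geq 3\\ \hline
I=1 & \{0\} & \{0,2,3,\dots,n\}\\
I=2 & \{0,\frac12,\frac32\} & \frac12\zz\cap[0,n]\\
I\geq 3 & \frac1I\zz\cap[0,2) & \frac1I\zz\cap[0,n)
\end{array}
\]
\end{theorem}

The first two rows answer Questions 6.4 and 6.5 of~\cite{Mor24b}. Most of our work concerns $I\geq 2$, where the gap at $1$ survives only for surfaces of index two. Letting $I$ vary, we see that for $n\geq 3$ every rational number in $[0,n]$ is a birational complexity in dimension $n$ and coregularity zero.

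On varieties of Fano type we can drop the hypothesis on the coregularity as well. There, the bound $\cb(X,B)<2n$ is known from~\cite[Theorem 1.4]{MM24}.

\begin{theorem}\label{thm:FT}
Let $n\geq 2$ and $I\geq 2$. The birational complexities of $n$-dimensional log Calabi--Yau pairs of index $I$ on varieties of Fano type are exactly the elements of $\frac1I\zz\cap[0,2n)$, with one exception: the value $3$ does not occur when $n=I=2$.
\end{theorem}

Let $\Sigma^r$ be the toric boundary of $\pp^r$, and let $\{B\}:=B-\lfloor B\rfloor$. The next statement describes a model of least complexity.

\begin{theorem}\label{thm:contraction}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of coregularity zero, and put $c:=\cb(X,B)$. Some log Calabi--Yau crepant birational model $(X',B')$ of complexity $c$ has a crepant contraction onto $(\pp^r,\Sigma^r)$, where $r=n-c-|\{B'\}|$.
\end{theorem}

In index one we get $r=n-c$, which for $n=3$ is~\cite[Theorem 1.3]{Mor24b}. Related fibrations, for optimal complements of Fano varieties, appear in~\cite[Theorem 3.4]{Mor26b}.

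The difficulty in Theorem~\ref{thm:main} is to bound the complexity of all the models of a pair from below. We use two tools. The first one carries a value from one dimension to the next.

\begin{theorem}\label{thm:adjunction}
Let $(X,B)$ be a log Calabi--Yau pair of coregularity zero and dimension at least two. Let $(S^\nu,B_{S^\nu})$ be obtained by adjunction to the normalization of a component $S$ of $\lfloor B\rfloor$. Then $\cb(S^\nu,B_{S^\nu})\leq \cb(X,B)$.
\end{theorem}

The second tool, Proposition~\ref{prop:rigidity}, produces the new values in each dimension. On projective space it reads as follows.

\begin{theorem}\label{thm:rigid}
Let $n\geq 2$, let $H\subset\pp^n$ be a hyperplane, and let $(\pp^n,H+\Delta)$ be a log Calabi--Yau pair with $\Delta\geq 0$. If $(\pp^n,2\Delta)$ is canonical or $(\pp^n,3\Delta)$ is log canonical, then $\cb(\pp^n,H+\Delta)=n-|\Delta|$.
\end{theorem}

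The values below one, and the integral values in index two, require separate constructions. One of them is a version of the irrational $3$-fold of~\cite{BMSZ18}.

\section{Preliminaries}

In this section, we fix the notation and collect the known results that we need. The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are normal and projective unless we say otherwise, and divisors have rational coefficients. Our terminology on singularities follows~\cite{Kol13}. For a divisor $E$ over $X$, we write $v_E$ for its valuation and $a_E(X,B)$ for its log discrepancy. Inversion of adjunction~\cite{Kaw07} is used freely.

\subsection{Crepant models}
This subsection concerns models of log Calabi--Yau pairs and their log canonical places.

\begin{definition}
A pair $(X,B)$ is {\em log Calabi--Yau} if $B\geq 0$, the pair is log canonical, and $K_X+B\sim_\qq0$. Its {\em index} is the least $I\geq1$ with $I(K_X+B)\sim 0$. A {\em model} of $(X,B)$ is a log Calabi--Yau pair that is crepant birational to $(X,B)$. A contraction $(X,B)\to(Z,B_Z)$ is {\em crepant} if $(Z,B_Z)$ is the pair given by the canonical bundle formula.
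\end{definition}

All models have the same index. Every prime divisor $E$ on a model satisfies $0\leq a_E(X,B)\leq 1$.

An $n$-dimensional log Calabi--Yau pair has {\em coregularity zero} if $n$ log canonical places meet at a point of some log resolution. This property is invariant under crepant birational maps. It is invariant under crepant finite covers, since they are toroidal over a suitable log resolution. A log Calabi--Yau pair has coregularity zero if and only if its adjunction to the normalization of a component of $\lfloor B\rfloor$ does, because the minimal log canonical centers of a dlt modification all have the same dimension~\cite[Theorem 4.40]{Kol13}.

Let $X$ be $\qq$-factorial and of Fano type. By~\cite[Corollary 1.3.2]{BCHM10}, every divisor on $X$ has a terminating MMP, nef divisors are semiample, and the pseudo-effective cone is spanned by finitely many effective divisors. If $(X,B)$ is log Calabi--Yau, any single log canonical place can be extracted~\cite[Corollary 1.4.3]{BCHM10}. These extractions and MMP steps produce $\qq$-factorial varieties of Fano type.

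\begin{definition}
A model $(X',B')$ of $(X,B)$ is {\em admissible} if $X'$ is $\qq$-factorial of Fano type and every prime divisor of $X'$ that is exceptional over $X$ is a log canonical place.
\end{definition}

\begin{lemma}\label{lem:KX}
A log Calabi--Yau pair of coregularity zero has an admissible model.
\end{lemma}

\begin{proof}
We apply~\cite[Theorem 49 and Corollary 58]{KX16} to a dlt modification. This gives a model $(\bar X,\bar B)$ that extracts only log canonical places, and a contraction $\bar X\to Z$, with two properties. Every log canonical center lies in $\lfloor\bar B\rfloor$ and dominates $Z$, and $\lfloor\bar B\rfloor$ is the support of an effective divisor $A$ that is ample over $Z$. In coregularity zero, $Z$ is a point. So $(\bar X,\bar B-\epsilon A)$ is klt and log Fano for small $\epsilon>0$, and a small $\qq$-factorialization of $\bar X$ is admissible.
\end{proof}

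\begin{lemma}\label{lem:vertical}
Let $(X,B)$ be a log Calabi--Yau pair of coregularity zero and let $\varphi\in\kk(X)$ be non-constant. Then some log canonical place has non-trivial valuation on $\kk(\varphi)$.
\end{lemma}

\begin{proof}
Take a point of a log resolution at which $n$ log canonical places are the coordinate hyperplanes. Every monomial valuation with positive rational weights is a multiple of the valuation of a log canonical place. Write $\varphi=g/h$ in the local ring, and fix positive weights that are linearly independent over $\qq$. After subtracting a constant from $\varphi$, we may assume that $g$ and $h$ have different initial monomials. Then nearby rational weights give $\varphi$ a non-zero value.
\end{proof}

\subsection{Complexity}
In this subsection, we record how the complexity changes from one model to another. We put $\rho(X):=\dim_\qq\Cl(X)$. This number is finite for the varieties we consider, since they are birational to varieties of Fano type. Angle brackets denote spans in $\Cl(X)$.

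\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.3]{BMSZ18}}]\label{thm:BMSZ}
Let $(X,B)$ be a log Calabi--Yau pair and let $B_1,\dots,B_k$ be the components of $B$. Then $\dim X+\dim\langle B_1,\dots,B_k\rangle-|B|\geq0$. If this number is less than one, then $X$ is toric and $\lfloor B\rfloor$ is contained in a toric boundary.
\end{theorem}

In index $I$ the complexities of all models lie in $\frac1I\zz_{\geq0}$. Hence $\cb(X,B)\in\frac1I\zz_{\geq 0}$, and some model attains this value. We call such a model {\em optimal}.

Let $(X',B')$ be a model of $(X,B)$. Counting divisors on a common resolution gives (cf.~\cite[Lemma 2.41]{EF24})
\begin{equation}\label{eq:compare}
c(X',B')=c(X,B)+\sum_E a_E(X,B)-\sum_F a_F(X,B).
\end{equation}
Here $E$ runs over the prime divisors of $X'$ exceptional over $X$, and $F$ over those of $X$ exceptional over $X'$. In particular, optimality is preserved by birational contractions and by extracting log canonical places.

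For an effective divisor $\Gamma$, let $M(X,\Gamma)\subset\kk(X)^*/\kk^*$ be the lattice of functions whose divisor is supported on $\Gamma$. If $\Gamma_1,\dots,\Gamma_k$ are the components of $\Gamma$, then
\begin{equation}\label{eq:rank}
\rank M(X,\Gamma)=k-\dim\langle\Gamma_1,\dots,\Gamma_k\rangle\geq k-\rho(X).
\end{equation}

\subsection{Pairs of index two}\label{ss:two}
In this subsection, we describe pairs of index two as quotients. Let $(Y,B_Y)$ be a log Calabi--Yau pair of index one, so that $B_Y=-\dv\omega$ for a rational top form $\omega$. Let $\iota$ be an involution of $Y$ with $\iota^*\omega=-\omega$. Then $\omega^{\otimes2}$ descends to $X=Y/\iota$ and $\omega$ does not. By the Hurwitz formula, the crepant quotient $(X,B)$ is log Calabi--Yau of index two. Every pair of index two arises in this way from its index one cover.

The quotient of an $\iota$-equivariant model of $(Y,B_Y)$ is a model of $(X,B)$. Conversely, let $(X',B')$ be a model of $(X,B)$. The normalization $Y'$ of $X'$ in $\kk(Y)$ is its index one cover. The divisorial branch locus is the support of $\{B'\}$, and $Y'$ with the reduced preimage of $\lfloor B'\rfloor$ is a model of $(Y,B_Y)$.

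\section{Geometry of optimal models}

In this section, we prove Theorem~\ref{thm:adjunction}. We begin with a statement in the spirit of the towers of Mori fiber spaces in~\cite{MM24,Mor24a}.

\begin{proposition}\label{prop:span}
A log Calabi--Yau pair $(X,B)$ of coregularity zero has an admissible model $(X',B')$ such that the components of $\lfloor B'\rfloor$ span $\Cl(X')$.
\end{proposition}

\begin{proof}
For an admissible model $(X',B')$, let $W(X')$ be the span of the components of $\lfloor B'\rfloor$. By Lemma~\ref{lem:KX}, we can consider the admissible models for which $W(X')$ has the least codimension $\delta$ in $\Cl(X')$. Suppose that $\delta>0$. Among these models and their prime divisors $F$ with class outside $W(X')$, choose $X'$ and $F$ so that the Iitaka dimension $\kappa(F)$ is minimal.

Run an $F$-MMP. The only divisor it can contract is $F$, and contracting $F$ would lower $\delta$. So it consists of flips, and we may assume that $F$ is semiample. Let $X'\to Z$ be the associated contraction, and let $d:=\dim Z=\kappa(F)>0$. By Lemma~\ref{lem:vertical}, there is a log canonical place $S$ such that $v_S$ is non-trivial on $\kk(Z)$. Let $Y\to X'$ extract $S$, with $Y=X'$ if $S$ is already a divisor on $X'$. Then $Y$ is admissible, $W(Y)$ has codimension $\delta$, and the pull-back $L$ of $F$ is not in $W(Y)$.

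Let $t\geq 0$ be the largest number for which $L-tS$ is pseudo-effective. It is rational, and $L-tS\sim_\qq G\geq0$. By the maximality of $t$, the divisor $S$ is not a component of $G$. Since $S\in W(Y)$, some component of $G$ is not in $W(Y)$. The choice of $F$ gives $\kappa(G)\geq d$. So, for some $m$, there are algebraically independent functions $\varphi_1,\dots,\varphi_d\in H^0(Y,mG)$.

The effective divisor $G+tS$ is $\qq$-linearly trivial over $Z$, so $G$ does not dominate $Z$. Hence the $\varphi_i$ lie in $\kk(Z)$ and form a transcendence basis of this field. They are regular at the generic point of $S$. Their restrictions to $S$ are algebraically dependent, as otherwise $v_S$ would be trivial on $\kk(Z)$. Thus a non-zero polynomial in the $\varphi_i$ vanishes along $S$. It is a section of a multiple of $G$, which contradicts the maximality of $t$.
\end{proof}

\begin{corollary}\label{cor:optimal}
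Let $(X,B)$ be an optimal $n$-dimensional log Calabi--Yau pair of coregularity zero. Then the components of $\lfloor B\rfloor$ span $\Cl(X)$, and
\[
\cb(X,B)=n-\rank M(X,\lfloor B\rfloor)-|\{B\}|.
\]
In particular, $\VV(n,I)\subseteq\frac1I\zz\cap[0,n]$, and $n\notin\VV(n,I)$ for $I\geq3$.
\end{corollary}

\begin{proof}
Take $(X',B')$ as in Proposition~\ref{prop:span}. By~\eqref{eq:compare} and optimality, $X\dashrightarrow X'$ contracts only log canonical places. So $X\setminus\lfloor B\rfloor$ and $X'\setminus\lfloor B'\rfloor$ are isomorphic in codimension one, and both have torsion class group. This is the first claim, and the formula follows from~\eqref{eq:rank}. If $\cb(X,B)=n$, then $B$ is reduced. A log Calabi--Yau pair of coregularity zero with reduced boundary has index at most two~\cite{FMM22}.
\end{proof}

The next lemma involves a variant of the fine complexity of~\cite{BMSZ18}. It plays the role of the orbifold complexity, which Moraga and Svaldi introduced in order to perform adjunction~\cite{MS21}.

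\begin{lemma}\label{lem:decomposition}
Let $(X,B)$ be an $n$-dimensional log Calabi--Yau pair of coregularity zero. Let $G_1,\dots,G_k$ be non-zero effective divisors, with weights $b_j>0$ such that $\sum b_j(G_j)_{\rm red}\leq B$. Then
\[
\cb(X,B)\leq\gamma:=n+\dim\langle G_1,\dots,G_k\rangle-\sum b_j.
\]
\end{lemma}

\begin{proof}
We use the following observation twice. If some of the $G_j$ span a $d$-dimensional space of divisors (not of classes), then their total weight is at most $d$. Indeed, there are $d$ prime divisors whose coefficients are coordinates on that space. Each of these $G_j$ contains one of them, and the $G_j$ containing a given prime divisor have total weight at most one.

Take $(X',B')$ as in Proposition~\ref{prop:span}. Let $Y\to X$ be a dlt modification on which all the prime divisors of $X'$ appear~\cite[Corollary 1.38]{Kol13}. Replace the $G_j$ by their strict transforms, and add each exceptional divisor with weight one. This does not change $\gamma$.

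Now push the divisors forward along the birational contraction $Y\dashrightarrow X'$, and discard those that become zero. Say that the discarded ones span a $d$-dimensional space of divisors. Contracted prime divisors are linearly independent in $\Cl(Y)$, so $\dim\langle G_j\rangle$ drops by at least $d$. The total weight drops by at most $d$. Hence $\gamma$ does not increase, and we may assume that $X=X'$.

Let $r:=\rank M(X,\lfloor B\rfloor)$. The $G_j$ supported on $\lfloor B\rfloor$ span a space of divisors of dimension at most $r+\dim\langle G_1,\dots,G_k\rangle$, and this bounds their total weight. Every other $G_j$ contains a component of $\{B\}$, so these have total weight at most $|\{B\}|$. Therefore $\gamma\geq n-r-|\{B\}|=c(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjunction}]
The crepant birational class of $(S^\nu,B_{S^\nu})$ is the same for all models on which $S$ appears. So we may assume that $(X,B)$ is optimal and that $X$ is $\qq$-factorial of Fano type. A $(-S)$-MMP does not contract $S$. After running it, we may assume that there is a Mori fiber space $X\to Z$ with $S$ ample over $Z$. Write
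\[
B=S+\sum_{j\in J}b_jB_j+B_0,
\]
where the $B_j$ are the other components meeting $S$, and $B_0$ is disjoint from $S$. Put $G_j:=B_j|_{S^\nu}$. These are non-zero effective divisors.

We claim that $\dim\langle G_j\rangle\leq\rho(X)-|B_0|$. This is clear if $B_0=0$. Otherwise, each component of $B_0$ is finite over $Z$, because it misses $S$. So it dominates $Z$, and the general fiber is $\pp^1$. Since $B$ has degree two on this fiber, $|B_0|\leq1$. The class of $B_0$ is a non-zero element of the kernel of $\Cl(X)\to\Cl(S^\nu)$, and the claim follows.

Next, let $P$ be a component of some $G_j$. As $B_j$ is $\qq$-Cartier and $(X,B)$ is log canonical, $(X,S)$ is plt at the generic point of the image of $P$. By Shokurov's formula for the different~\cite[16.6 and 16.7]{Kol92},
\[
\coeff_P B_{S^\nu}=1-\frac{1-\beta}{m},\qquad \beta=\sum_{j\in J} k_jb_j.
\]
Here $m\geq1$ and $k_j\geq0$ are integers, and $k_j\geq1$ when $P\subseteq G_j$. The coefficient is at most one, so $\beta\leq 1$ and the coefficient is at least $\beta$. Thus $\sum b_j(G_j)_{\rm red}\leq B_{S^\nu}$. Lemma~\ref{lem:decomposition} now gives
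\[
\cb(S^\nu,B_{S^\nu})\leq \dim X-1+\rho(X)-|B_0|-\sum_{j\in J}b_j=c(X,B).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:product}
We have $\VV(n,I)\subseteq\VV(n+1,I)$.
\end{corollary}

\begin{proof}
Let $(X,B)$ have coregularity zero. The product $(X,B)\times(\pp^1,\Sigma^1)$ has coregularity zero and the same index. Taking this product does not change the complexity of a model, so its birational complexity is at most $\cb(X,B)$. Theorem~\ref{thm:adjunction}, applied to $X\times\{0\}$, gives the opposite inequality.
\end{proof}

\section{Rigidity of fractional boundaries}

In this section, we prove Theorem~\ref{thm:rigid}. The idea is to build a second pluricanonical form that has no zeros on any model, and to take its residue along a general curve.

\begin{proposition}\label{prop:rigidity}
Let $(X,B)$ be a log Calabi--Yau pair with $X$ smooth of dimension $n\geq2$. Write $B=\Gamma+\Delta$, where $\Gamma$ and $\Delta$ are effective with no common component. Assume that:
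\begin{enumerate}
\item $K_X+2\Gamma+L_1+\dots+L_{n-1}\sim_\qq0$ for some base point free divisors $L_i$, and
\item either $(X,2\Delta)$ is canonical, or $(X,3\Delta)$ is log canonical and $\Gamma$ is reduced.
\end{enumerate}
Let $(X',B')$ be a model, let $\Delta'$ be the birational transform of $\Delta$, and put $\Gamma':=B'-\Delta'$. If $\varphi\in M(X',\Gamma')$, then every component $P$ of $\dv_X\varphi$ with $P\cdot L_1\cdots L_{n-1}>0$ is a component of $\Gamma$.
\end{proposition}

\begin{proof}
The proof has three steps.\medskip

\noindent\textit{Step 1:} We show that $v_E(\Delta)\leq v_E(\Gamma)$ for every exceptional divisor $E$ over $X$ with $a_E(X,B)\leq1$.\medskip

Suppose that $v_E(\Delta)>v_E(\Gamma)$. If $(X,2\Delta)$ is canonical, then
\[
a_E(X,B)=a_E(X,2\Delta)+v_E(\Delta)-v_E(\Gamma)>1.
\]
In the other case, $v_E(\Gamma)$ is an integer. If it is positive, then
\[
a_E(X,B)=a_E(X,3\Delta)+2v_E(\Delta)-v_E(\Gamma)>1.
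\]
If it is zero, then $a_E(X,B)=\frac13a_E(X,3\Delta)+\frac23a_E(X,0)\geq\frac43$. Each case is a contradiction.\medskip

\noindent\textit{Step 2:} We construct a pluricanonical form with no zeros on $X'$.\medskip

Take general members $H_i\in|L_i|$ and a rational number $\epsilon$ of either sign. Put
\[
\Omega:=2\Gamma+H_1+\dots+H_{n-1}+\epsilon\dv_X\varphi.
\]
By (1), there is a rational $m$-canonical form $\omega$ with $\dv_X\omega=-m\Omega$. Let $\Omega':=-\frac1m\dv_{X'}\omega$. For every prime divisor $E$ of $X'$, we have
\[
\coeff_E\Omega'\geq1-a_E(X,2\Gamma)+\epsilon v_E(\varphi)\geq\coeff_E\Gamma'+\epsilon v_E(\varphi).
\]
The second inequality is clear if $E$ appears on $X$. Otherwise, it holds because Step 1 gives $a_E(X,2\Gamma)\leq a_E(X,B)$. Since $\dv_{X'}\varphi$ is supported on $\Gamma'$, we get $\Omega'\geq0$ when $|\epsilon|$ is small.\medskip

\noindent\textit{Step 3:} We take residues along a curve that meets $P$.\medskip

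Suppose that $P$ is not a component of $\Gamma$. The smooth curve $H_1\cap\dots\cap H_{n-1}$ has a component $C$ that meets $P$ at some point $x$. As the $H_i$ are general, $x$ lies neither on $\Gamma$ nor on another component of $\dv_X\varphi$. Moreover, near the generic point of $C$, the map $X\dashrightarrow X'$ is an isomorphism and $\Omega=\sum H_i$.

Let $X_i$ be the component of $H_1\cap\dots\cap H_i$ containing $C$, and let $\omega_i$ be the iterated residue of $\omega$ on $X_i$. Put $X'_0:=X'$, and let $X_i'$ be the normalization of the birational transform of $X_i$ in $X'_{i-1}$. The divisors $-\frac1m\dv_{X'_i}\omega_i$ are obtained from $\Omega'$ by successive adjunctions. The different of an effective divisor is effective, with no assumption on the singularities of the pair~\cite[Proposition 4.5]{Kol13}. So all these divisors are effective.

Finally, $X'_{n-1}=C$, because they are birational smooth projective curves. Hence
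\[
0\leq-\tfrac1m\dv_C\omega_{n-1}=(2\Gamma+\epsilon\dv_X\varphi)|_C.
\]
At the point $x$, this says that $\epsilon v_P(\varphi)\geq0$. Since $\epsilon$ can have either sign, $v_P(\varphi)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Apply Proposition~\ref{prop:rigidity} with $\Gamma=L_i=H$ to any model $(X',B')$. A function in $M(X',\Gamma')$ has its divisor on $\pp^n$ supported on $H$, so it is constant. By~\eqref{eq:rank}, we get $|\Gamma'|\leq\rho(X')$. Hence $c(X',B')\geq n-|\Delta'|\geq n-|\Delta|=c(\pp^n,H+\Delta)$.
\end{proof}

The hypotheses of Theorem~\ref{thm:rigid} are compatible with coregularity zero, because a smooth hypersurface can be very tangent to $H$.

\begin{proposition}\label{prop:top}
Let $n\geq2$. Then $n-\frac12\in\VV(n,2)$, and $n-\frac kI\in\VV(n,I)$ for $I\geq3$ and $1\leq k\leq I$.
\end{proposition}

\begin{proof}
When $I=2$, set $k:=1$. Put $d:=nI-k+1$ and $H:=\{x_0=0\}$. Let $D\subset\pp^n$ be the hypersurface of degree $d$ defined by
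\begin{equation}\label{eq:D}
f:=\lambda\, x_n^{I-k+1}(x_1\cdots x_{n-1})^I+\lambda_nx_0x_n^{d-1}+\sum_{i=0}^{n-1}\lambda_ix_i^d,
\end{equation}
with general coefficients. The only base point of this linear system is $p=[0:\dots:0:1]$, and the monomial $x_0x_n^{d-1}$ makes $D$ smooth at $p$. So $D$ is smooth and irreducible. Take general hyperplanes $H_1,\dots,H_{k-1}$ and put
\[
\Delta:=\tfrac1I(D+H_1+\dots+H_{k-1}).
\]
Then $K_{\pp^n}+H+\Delta\sim_\qq 0$, with index exactly $I$. By Bertini's theorem, $H+\Delta$ has simple normal crossings away from $p$.

Since $d>(n-1)I$, the tangent cone of $D|_H$ at $p$ is $\{(x_1\cdots x_{n-1})^I=0\}$. Blow up $p$ in $H$. The divisor over $p$ has coefficient one in the log pull-back of $(H,\Delta|_H)$, and adjunction to it gives $(\pp^{n-2},\Sigma^{n-2})$. For $n=2$, this just says that $p$ has coefficient one in $\Delta|_H$. By inversion of adjunction, $(\pp^n,H+\Delta)$ is log canonical of coregularity zero.

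If $I=2$, then $2\Delta=D$ is smooth, so $(\pp^n,2\Delta)$ is canonical. If $I\geq3$, then $(\pp^n,3\Delta)$ is log canonical, because $\Delta$ has simple normal crossings. Theorem~\ref{thm:rigid} gives $\cb(\pp^n,H+\Delta)=n-\frac kI$.
\end{proof}

\section{Birational complexity of log Calabi--Yau surfaces}

In this section, we realize the values below one and we find the gap in index two. Surfaces of coregularity zero are rational by Lemma~\ref{lem:KX}. On the Hirzebruch surface $\ff_m$, we write $F$ for a fiber and $E$ for a section with $E^2=-m$.

\begin{proposition}\label{prop:small}
For $2\leq d\leq I$, we have $\frac{d-1}{I}\in\VV(2,I)$.
\end{proposition}

\begin{proof}
Take a smooth curve of gonality $d$. Its function field is given by an equation $y^d+a_1(x)y^{d-1}+\dots+a_d(x)=0$ with polynomial coefficients. For $m\gg0$, this equation defines an irreducible curve $D\in|d(E+mF)|$ on $\ff_m$. Take distinct fibers $F_0,F_1$ and general sections $E_j\in|E+mF|$, and put
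\[
B:=E+F_0+F_1+\tfrac1I(D+E_1+\dots+E_{I-d}).
\]
The horizontal part of $B$ restricts to every fiber with coefficients at most one. By inversion of adjunction, $(\ff_m,B)$ is log canonical. It is log Calabi--Yau of index $I$, coregularity zero, and complexity $\frac{d-1}I$.

By Lemma~\ref{lem:KX} and the MMP, there is an optimal model $(X,\sum b_jB_j)$ on a klt Mori fiber space. Exceptional curves over a klt surface are rational, so $D$ is one of the $B_j$. We must show that this model has complexity $c\geq\frac{d-1}I$.

Suppose that the base is $\pp^1$. The vertical coefficients add up to at most two, by the canonical bundle formula. If $d_j$ is the degree of a horizontal $B_j$ over $\pp^1$, then $\sum b_jd_j=2$. Summing over the horizontal components, we get $c\geq\sum b_j(d_j-1)\geq\frac{d-1}I$.

Suppose that $\rho(X)=1$. Since $c<1$, the surface $X$ is toric by Theorem~\ref{thm:BMSZ}. Let $\kk[z_0,z_1,z_2]$ be its Cox ring, where the variables have degrees $0<w_0\leq w_1\leq w_2$ in $\Cl(X)\simeq\qq$. Let $f_j$ be the equation of $B_j$ and $\mu_j\geq1$ its multiplicity at the origin. The pair $(\mathbb A^3,\sum b_j\dv f_j)$ is a quasi-\'etale cover of a cone over our model, so it is log canonical~\cite[Lemma 3.1]{Kol13}. Hence $\sum b_j\mu_j\leq3$ and $c\geq\sum b_j(\mu_j-1)$.

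The degree of $f_j$ is at most $\mu_jw_2$, so its degree in the variable $z_2$ is at most $\mu_j$. The lines parallel to the $z_2$-axis map onto the general fibers of a rational map $X\dashrightarrow\pp^1$. The curve $D$ is irrational, so it dominates this $\pp^1$. If $B_j=D$, we conclude that $d\leq\mu_j$, and so $c\geq\frac{d-1}I$.
\end{proof}

\begin{lemma}\label{lem:ruled}
Let $(X,B)$ be a log Calabi--Yau surface of coregularity zero. Assume that a component $S$ of $\lfloor B\rfloor$ is horizontal for some $\pp^1$-fibration on $X$. Then $\cb(X,B)<1$.
\end{lemma}

\begin{proof}
Passing to the minimal resolution and contracting $(-1)$-curves in fibers, we may assume that $X=\ff_m$. An elementary transformation centered at a point of $S$ yields another model.

Suppose that $S$ is a section. An elementary transformation at a point where $S$ meets the other horizontal components lowers their intersection number with $S$. So we may assume that they are disjoint from $S$. By adjunction to $S$, the vertical coefficients add up to two. Hence $|B|>3$ and $c(X,B)<1$.

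Otherwise, $S$ is a bisection and $B-S$ is vertical. Elementary transformations at its singular points make $S$ smooth. Then $S\simeq\pp^1$, since the coregularity is zero. Adjunction gives $|B-S|=1$, so $S\equiv-K_X-F$ and $0\leq S\cdot E=1-m$. If $m=1$, an elementary transformation at a general point of $S$ keeps $S$ smooth and leads to $m=0$. If $m=0$, then $S$ is a section of the other ruling, and the previous case applies.
\end{proof}

\begin{proposition}\label{prop:gap}
We have $\VV(2,2)\subseteq\{0,\frac12,\frac32\}$.
\end{proposition}

\begin{proof}
Let $(X,B)$ be a surface of index two and coregularity zero. Let $(Y,B_Y)$ be its index one cover, with involution $\iota$. Take the minimal resolution of $Y$ and contract $(-1)$-curves equivariantly. By~\cite[Theorem 1.4]{BB00}, we reach one of the following cases:
\begin{enumerate}
\item $Y$ has a $\pp^1$-fibration preserved by $\iota$;
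\item $Y=\pp^2$;
\item $Y=\pp^1\times\pp^1$ and $\iota$ exchanges the factors;
\item $Y$ is a del Pezzo surface of degree two with its Geiser involution;
\item $Y$ is a del Pezzo surface of degree one with its Bertini involution.
\end{enumerate}
In case (3), blow up a point of $B_Y$ on the diagonal and contract the two rulings through it. This gives case (2). In case (2), blowing up a point of $B_Y$ on the fixed line gives case (1). In case (1), the divisor $B_Y$ has a horizontal component. Lemma~\ref{lem:ruled} applies to the quotient, so $\cb(X,B)\in\{0,\frac12\}$.

In case (4), the quotient is $(\pp^2,H+\frac12D)$, where $H$ is a line and $D$ is a smooth quartic. Theorem~\ref{thm:rigid} gives $\cb(X,B)=\frac32$.

In case (5), blow up the base point of $|-K_Y|$. The quotient is $(\ff_2,F+\frac12E+\frac12D)$, where $D\in|3E+6F|$ is smooth and irreducible. Contracting $E$ gives a model of complexity $\frac32$. Now apply Proposition~\ref{prop:rigidity} with $\Gamma=F+\frac12E$ and $L_1=E+2F$. Every curve other than $E$ has positive degree on $L_1$, and the classes of $E$ and $F$ are independent. Thus $M(X',\Gamma')=0$ for every model. By~\eqref{eq:rank}, we get $c(X',B')\geq\frac32$.
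\end{proof}

\section{Birational complexity in higher dimensions}

In this section, we prove Theorem~\ref{thm:main}. First, we construct pairs of index two with birational complexity $1$, $2$, and $n$.

The value $1$ comes from the quotient conic bundles of~\cite{BMSZ18}. We choose the discriminant so that irrationality follows by the method of Artin--Mumford and Colliot-Th\'el\`ene--Ojanguren~\cite{AM72,CTO89}.

\begin{proposition}\label{prop:one}
We have $1\in\VV(3,2)$.
\end{proposition}

\begin{proof}
Let $Z=\pp^1\times\pp^1$ have coordinates $(x,t)$. Choose a smooth curve $C_1$ of bidegree $(2,2)$ tangent to the fibers $x=0$ and $x=\infty$. Let $C_2$ be its image under a general automorphism of the second factor, so that $C_1\cap C_2$ misses these fibers. Let $q_i(x,t)$ be an affine equation of $C_i$, and put $q:=q_1q_2$.

Let $\tilde Z=\pp^1\times\pp^1$ have coordinates $(s,t)$, with $x=s^2$. Then $q(s^2,t)$ is a section of $\mathcal L^{\otimes2}$, where $\mathcal L=\mathcal O(4,2)$. In the bundle of lines in $\mathcal L\oplus\mathcal L\oplus\mathcal O$, consider the normal $3$-fold
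\[
Y:=\{uv=q(s^2,t)w^2\}.
\]
It is a flat family of nodal conics over $\tilde Z$, and $\{w=0\}$ consists of two disjoint sections in the smooth locus of the family. Let $B_Y$ be the sum of these sections and the pull-back of the toric boundary of $\tilde Z$. By inversion of adjunction, $(Y,B_Y)$ is log canonical, and it has coregularity zero. Moreover, $B_Y=-\dv\omega$ for $\omega=\frac{du}u\wedge\frac{ds}s\wedge\frac{dt}t$.

The involution $(s,t,u,v,w)\mapsto(-s,t,v,u,w)$ changes the sign of $\omega$. So the quotient $(X,B)$ has index two and coregularity zero. The functions $x$ and $t$ lie in $M(X,\lfloor B\rfloor)$. Lemma~\ref{lem:decomposition}, applied to the components of $\lfloor B\rfloor$, gives $\cb(X,B)\leq1$. By Theorem~\ref{thm:BMSZ}, it remains to show that $X$ is irrational.

Setting $w=1$, $u=a+sb$, and $v=a-sb$, we see that $\kk(X)$ is the function field of the conic $a^2-xb^2=q$ over $\kk(Z)$. By Witt's theorem, the kernel of ${\rm Br}\,\kk(Z)\to{\rm Br}\,\kk(X)$ is generated by the quaternion class $(x,q)$. The residue of $(x,q_i)$ along $C_i$ is the class of $x$. It is not a square, since $x$ has degree two on this elliptic curve. Hence $(x,q_1)$ and $(x,q_2)$ have the same non-zero image $\alpha\in{\rm Br}\,\kk(X)$.

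Let $\nu$ be a divisorial valuation of $\kk(X)$ with center the scheme point $z\in Z$. If $z\notin C_i$, then $q_i$ is a square times a unit at $z$. There are three cases.
\begin{itemize}
\item If $z$ is closed, then units at $z$ are squares in the $\nu$-adic completion. Either $x$ is a unit at $z$ or $z\notin C_1\cap C_2$. So one of $x,q_1,q_2$ is a square in the completion.
\item If $z$ is the generic point of $x=0$ or $x=\infty$, then $q_1$ is a square in the completion, by the tangency condition.
\item Otherwise, $x$ is a unit at $z$ and $z\notin C_i$ for some $i$.
\end{itemize}
In each case $\alpha$ is unramified at $\nu$. Thus $X$ is not rational.
\end{proof}

\begin{proposition}\label{prop:two}
We have $2\in\VV(3,2)$.
\end{proposition}

\begin{proof}
We proceed in three steps.\medskip

\noindent\textit{Step 1:} We construct the pair.\medskip

Let $X$ be the blow-up of $\pp^3$ along a line, with exceptional divisor $S$ and hyperplane class $H$. The class $F=H-S$ defines a $\pp^2$-bundle $X\to\pp^1$, with fibers $F_t$. Take general members $Q\in|2H+F|$ and $A\in|3H+3F|$. Let $D$ be a general member of the pencil spanned by $2Q$ and $S+A$. It is smooth except for ordinary double points at $Q\cap S\cap A$. So $D$ is prime and $(X,D)$ is canonical.

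We have $D|_S=2C$, where $C=Q\cap S$ is a smooth rational curve of degree two over $\pp^1$. Choose the coordinate on $\pp^1$ so that $F_0$ is tangent to $C$ and $F_1$ is general. Put
\[
\Gamma:=S+\tfrac12(F_0+F_1),\qquad\Delta:=\tfrac12D,\qquad B:=\Gamma+\Delta.
\]
Since $K_X=-4H+S$, we have $2(K_X+B)\sim0$ and $K_X+2\Gamma+H+F\sim0$.

Adjunction to $S$ and then to $C$ gives three points with coefficients $1,\frac12,\frac12$. So $(X,B)$ is log canonical near $S$. Away from $S$, it is the average of the log canonical pairs $(X,D)$ and $(X,F_0+F_1)$. Hence $(X,B)$ is log Calabi--Yau of index two and coregularity zero. Its complexity is $\frac52$. It is not optimal by Corollary~\ref{cor:optimal}, so $\cb(X,B)\leq2$.\medskip

\noindent\textit{Step 2:} Let $E$ be a divisor over $X$ with center in $F_t$. We show that $a_E(X,B)>0$ if $t=1$, and that $a_E(X,B)\geq1$ if $t\neq0,1$.\medskip

The first claim holds because $F_1$ is general, so that $(X,B+\frac12F_1)$ is log canonical. Let $t\neq0,1$. Outside $C\cup F_0\cup F_1$, the divisors $S$ and $D$ are disjoint and $(X,B)$ is canonical. So we may assume that the center of $E$ is a point of $C$. Let $T$ be a local Cartier divisor through this point and transverse to $C$. By inversion of adjunction, $(X,B+T)$ is log canonical there. Hence $a_E(X,B)\geq v_E(T)\geq1$.\medskip

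\noindent\textit{Step 3:} We bound the complexity of a model $(X',B')$ from below.\medskip

Let $\varphi\in M(X',\Gamma')$ be non-constant. By Proposition~\ref{prop:rigidity} with $L_1=H$ and $L_2=F$, the only possible horizontal component of $\dv_X\varphi$ is $S$. So $\varphi$ is constant on a general fiber, that is, $\varphi\in\kk(\pp^1)$.

The components of $\dv_{X'}\varphi$ are therefore vertical, and they have log discrepancy less than one. By Step 2, they lie over $0$ or $1$. Since $\varphi$ has both zeros and poles on $X'$, its orders at $0$ and $1$ are non-zero and of opposite signs. It follows that the order at $0$ embeds $M(X',\Gamma')$ in $\zz$. It also follows that, if $M(X',\Gamma')\neq0$, then $\Gamma'$ has a component over $1$. That component has coefficient $\frac12$ by Step 2.

In either case,~\eqref{eq:rank} gives $|\Gamma'|\leq\rho(X')+\frac12$. As $|\Delta'|\leq\frac12$, we get $c(X',B')\geq2$.
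\end{proof}

For the largest value we use birational superrigidity, as in~\cite[Example 6.3]{Mor24b}. In index two, we must also rule out fractional components on an optimal model.

\begin{proposition}\label{prop:n}
For $n\geq3$, we have $n\in\VV(n,1)$ and $n\in\VV(n,2)$.
\end{proposition}

\begin{proof}
Let $f$ be the polynomial~\eqref{eq:D} for $I=2$ and $k=1$. Put
\[
V:=\{y^2=f\}\subset\pp(1^{n+1},n),\qquad S:=\{x_0=0\}\subset V.
\]
Then $(V,S)$ is the index one cover of $(\pp^n,H+\frac12D)$, so it has coregularity zero. The variety $V$ is smooth, its Picard group is generated by $S\sim-K_V$, and $S^n=2$. By the theorems of Iskovskikh and Pukhlikov~\cite{Isk80,Puk89}, the double space $V$ is birationally superrigid: any birational map from $V$ to a terminal $\qq$-factorial Mori fiber space is an isomorphism.\medskip

\noindent\textit{Step 1:} Let $(V',S')$ be a model of $(V,S)$. We show that a function $\varphi$ that is regular on $V'\setminus S'$ is regular on $V\setminus S$.\medskip

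Passing to a dlt modification, we may assume that $V'$ is $\qq$-factorial and klt. The MMP of a terminalization of $V'$ ends with $V$, by superrigidity. Thus every prime divisor $P$ of $V$ appears on the terminalization, and $a_P(V',0)\leq1$. If $P\neq S$, then $a_P(V',S')=1$. So the center of $P$ on $V'$ is not contained in $S'$, and $v_P(\varphi)\geq0$.

In particular, $M(V',S')\subseteq M(V,S)=0$. Corollary~\ref{cor:optimal} gives $\cb(V,S)=n$.\medskip

\noindent\textit{Step 2:} We construct a quotient of index two.\medskip

Let $\iota$ be the involution of $V$ that changes the signs of $x_1$, $x_2$, and $y$. In the chart $x_0=1$, the log volume form of $(V,S)$ is $dx_1\wedge\dots\wedge dx_n/y$, and $\iota$ changes its sign. So the quotient $(X,B)$ has index two and coregularity zero.

The fixed locus of $\iota$ is contained in the union of two subsets of $V$. One is $\{x_1=x_2=y=0\}$, which has codimension three. The other is the irreducible curve $y^2=\lambda_1x_1^{2n}+\lambda_2x_2^{2n}$ lying over the line $x_0=x_3=\dots=x_n=0$. This curve has degree two with respect to $S$. Hence $\iota$ fixes no divisor pointwise, and no subvariety of codimension two and degree one.\medskip

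\noindent\textit{Step 3:} We show that $\cb(X,B)=n$.\medskip

Let $(X',B')$ be an optimal model, with index one cover $(V',S')$. By Step 1, we have $M(X',\lfloor B'\rfloor)=0$. By Corollary~\ref{cor:optimal}, it suffices to prove that $\{B'\}=0$.

Suppose that $P$ is a component of $\{B'\}$, and let $R\subset V'$ be the ramification divisor over $P$. Then $a_R(V,S)=1$, and the center $Z$ of $R$ on $V$ is fixed pointwise by $\iota$. So $R$ is exceptional over $V$, and $v_R(S)=a_R(V,0)-1>0$. In particular, $Z\subset S$.

The components of $\lfloor B'\rfloor$ span $\Cl(X')$. So there is a non-zero function $\varphi$ that is regular on $X'\setminus\lfloor B'\rfloor$ and vanishes along $P$. By Step 1, $\dv_V\varphi=G-mS$, where $m>0$ and $G\geq0$ does not contain $S$. The inequality $v_R(\varphi)>0$ says that $a_R(V,\frac1mG)<1$. Since $V$ is smooth, this forces $\mult_ZG>m$.

The cycle $G\cdot S$ has degree $2m$. As $|S|$ defines a finite morphism, its multiplicity at any point is at most $2m$. For $z\in Z$, we get $\mult_zG\cdot\mult_zS\leq2m$, so $S$ is smooth along $Z$. Then $1=a_R(V,S)\geq\operatorname{codim}Z-1$, so $Z$ has codimension two. Thus $Z$ is a component of $G\cdot S$ of multiplicity greater than $m$, and it has degree one. This contradicts Step 2.
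\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A curve of coregularity zero is $\pp^1$, where every log Calabi--Yau boundary has complexity zero. The boundary $p_0+\frac1I(p_1+\dots+p_I)$ has index $I$. So $\VV(1,I)=\{0\}$. By Corollary~\ref{cor:product}, a value attained in one dimension is attained in all higher dimensions with the same index. In particular, $0\in\VV(n,I)$ always.

Let $I\geq3$. Corollary~\ref{cor:optimal} gives $\VV(n,I)\subseteq\frac1I\zz\cap[0,n)$. The values in $(0,1)$ occur in dimension two by Proposition~\ref{prop:small}. For $2\leq m\leq n$, the values in $[m-1,m)$ occur in dimension $m$ by Proposition~\ref{prop:top}.

Let $I=2$. Corollary~\ref{cor:optimal} and Proposition~\ref{prop:gap} exclude all the values not in the table. The value $\frac12$ occurs in dimension two by Proposition~\ref{prop:small}, and $m-\frac12$ occurs in dimension $m\geq2$ by Proposition~\ref{prop:top}. The values $1$ and $2$ occur in dimension three by Propositions~\ref{prop:one} and~\ref{prop:two}. Each integer $m\geq3$ occurs in dimension $m$ by Proposition~\ref{prop:n}.

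Let $I=1$. Surfaces are covered by~\cite[Proposition 1.3]{GHK15}. In general, $\VV(n,1)\subseteq\{0,\dots,n\}$. The value $1$ does not occur, since a rationally connected pair of index one and complexity one is crepant birational to a toric pair~\cite[Theorem 6]{ELY25}. The value $2$ occurs in dimension three by Theorem~\ref{thm:moraga}, and each $m\geq3$ occurs in dimension $m$ by Proposition~\ref{prop:n}.
\end{proof}

\section{Crepant contractions to projective spaces}

In this section, we show that the lattice $M(X,\lfloor B\rfloor)$ of an optimal model is the character lattice of a toric base.

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $(X',B')$ be an optimal model that is $\qq$-factorial and dlt. By Corollary~\ref{cor:optimal}, the lattice $M:=M(X',\lfloor B'\rfloor)$ has rank $r=n-c-|\{B'\}|$. We may assume that $r>0$. Choose a basis $\varphi_1,\dots,\varphi_r$ and put $\varphi_0:=1$. Extracting log canonical places changes none of $c(X',B')$, $M$, and $|\{B'\}|$.

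Let $\varphi\in M$. Its indeterminacy locus is the intersection of its zeros and poles, which is a union of codimension two strata of $\lfloor B'\rfloor$. The normalized graph of $\varphi$ has fibers of dimension at most one over $X'$. So each exceptional divisor of the graph dominates such a stratum. At the generic point of the stratum, the pair is log smooth and $\varphi$ is a unit times a monomial. Hence the graph extracts only log canonical places.

Taking graphs and dlt modifications in turn, we may assume that every $\varphi_i/\varphi_j$ is a morphism to $\pp^1$. Then, at each point, one of the $\varphi_i$ divides all the others. So $[\varphi_0:\dots:\varphi_r]\colon X'\to\pp^r$ is a morphism, and the preimage of $\Sigma^r$ lies in $\lfloor B'\rfloor$. Let $X'\to Z\to\pp^r$ be its Stein factorization. Put $d:=\dim Z\leq r$, and let $\Sigma_Z$ be the reduced preimage of $\Sigma^r$. We have $M(Z,\Sigma_Z)=M$.

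The canonical bundle formula~\cite{Amb04,FG14} gives a generalized log canonical pair with $K_Z+B_Z+\mathbf M_Z\sim_\qq0$. Here $\mathbf M_Z$ is the push-forward of a nef divisor, and $B_Z\geq\Sigma_Z$. Some $d$ of the $\varphi_i$ are algebraically independent. The wedge product of their logarithmic differentials shows that $K_Z+\Sigma_Z\sim N\geq0$. Hence
\[
N+(B_Z-\Sigma_Z)+\mathbf M_Z\sim_\qq0.
\]
It follows that $N=0$, $B_Z=\Sigma_Z$, and $(Z,\Sigma_Z)$ is log Calabi--Yau.

By~\eqref{eq:rank}, the number in Theorem~\ref{thm:BMSZ} equals $d-r\leq0$ for this pair. So $d=r$, and $Z$ is toric with boundary $\Sigma_Z$. The $\varphi_i$ form a basis of its character lattice. Thus the finite morphism $Z\to\pp^r$ is birational, and so it is an isomorphism.
\end{proof}

\section{Examples and questions}

In this section, we give the klt examples that prove Theorem~\ref{thm:FT}, and we close with two questions.

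Let $n,I\geq2$ and $1\leq\rho\leq n$. In all the examples,
\[
X=(\pp^1)^{\rho-1}\times\pp^{n-\rho+1},\qquad B=\tfrac1I(D_1+\dots+D_k),
\]
where the $D_j$ are prime and $\sum D_j\in|-IK_X|$ has simple normal crossings. The pair has index $I$ and complexity $n+\rho-\frac kI$. Every exceptional divisor over $X$ has log discrepancy at least one. Equality holds only when $I=2$, for the blow-ups of the components of the $D_i\cap D_j$. We show that the following choices are optimal.

\begin{example}\label{ex:rank-one}
Let $\rho=1$ and $1\leq k\leq(n+1)I$. No model has new boundary components, so every model satisfies $|B'|\leq|B|$. Hence $(X,B)$ is optimal. This gives all the values in $\frac1I\zz\cap[0,n+1)$.
\end{example}

\begin{example}\label{ex:terminal}
Let $\rho\geq2$ and $1\leq k\leq I$, with $(I,k)\neq(2,2)$. Take the $D_j$ to be general members of multiples of $-K_X$. The pair is terminal, so every model is a birational contraction of $X$. Every prime divisor on $X$ moves, so none can be contracted. Hence $\cb(X,B)=n+\rho-\frac kI$.
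\end{example}

\begin{example}\label{ex:canonical}
Let $I=k=2$, $n\geq3$, and $\rho\geq2$. For the choices below, $D_1\cap D_2$ is irreducible. Let $\pi\colon Y\to X$ be its blow-up, with exceptional divisor $E$. Every model $X'$ is a birational contraction of $Y$. We show that at most one divisor is contracted. By~\eqref{eq:compare}, this gives $\cb(X,B)=n+\rho-1$. Tildes denote strict transforms on $Y$.

Suppose that $\rho<n$. Let $D_1$ be the pull-back of a hyperplane in the last factor, and let $D_2$ be general. Then $\tilde D_2$ is base point free. Let $P\neq D_1$ be a prime divisor with multiplicity $\mu$ along $D_1\cap D_2$. The class $(P-\mu D_2)|_{D_1}$ is effective, and $D_1$ is again a product of $\rho$ projective spaces. So $P-\mu D_2$ is base point free, and hence so is $\tilde P\sim\mu\tilde D_2+\pi^*(P-\mu D_2)$. Thus only $\tilde D_1$ and $E$ can be contracted. They cannot both be contracted, since their sum moves.

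Suppose that $\rho=n$. Let $D_1,D_2\in|-K_X|$ be general. Then $Y$ is a general hypersurface of multidegree $(2,\dots,2,1)$ in $(\pp^1)^{n+1}$. The hyperplane classes $H_1,\dots,H_n,F$ form a basis of its Picard group. For $i\leq n$, the projection forgetting the $i$-th factor has degree two and contracts no divisor. As for Wehler varieties, its covering involution $\iota_i$ is an isomorphism in codimension one. It fixes $F$ and the $H_j$ with $j\neq i$, and
\[
\iota_i^*H_i=-H_i+2\sum_{j\neq i}H_j+F.
\]
Let $N\sim\sum a_iH_i+bF$ be the birational transform of a general very ample divisor on $X'$, so that $|N|$ defines $Y\dashrightarrow X'$. Intersecting with a general fiber of $\pi|_E$ gives $b\geq0$. Intersecting with $F\cdot(\sum H_i)^{n-2}$ gives $\sum a_i\geq0$. If $a_i<0$, then composing with $\iota_i$ changes $\sum a_j$ by $(2n-4)a_i<0$. After finitely many such steps, all the coefficients are non-negative and $Y\to X'$ is a morphism. Since $N$ is big, at most one coefficient vanishes. So this morphism contracts no divisor other than $E$.
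\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:FT}]
By~\cite[Theorem 1.4]{MM24}, all the values lie in $\frac1I\zz\cap[0,2n)$. The three examples realize each of them, except for $3$ when $n=I=2$.

Suppose that a surface of Fano type and index two has birational complexity $3$. It is rational, so it has a model on $\pp^2$ or on some $\ff_m$. A model on $\pp^2$ or $\pp(1,1,m)$ has complexity less than three. So there is a model $(\ff_0,B)$, and there is no model on $\ff_1$. An elementary transformation then shows that $B$ has no point of multiplicity at least one. Hence $2B$ is a smooth curve of bidegree $(4,4)$. The argument of Example~\ref{ex:terminal} gives $\cb(\ff_0,B)=\frac72$, a contradiction.
\end{proof}

Theorem~\ref{thm:FT} does not sort the values by coregularity, and our methods leave this open.

\begin{question}
Fix $n$, $I$, and $0<k<n$. Which birational complexities occur for $n$-dimensional log Calabi--Yau pairs of index $I$ and coregularity $k$ on varieties of Fano type?
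\end{question}

The proof of Corollary~\ref{cor:product} computes the birational complexity of a product with $(\pp^1,\Sigma^1)$. We do not know what happens for other products.

\begin{question}
Is the birational complexity additive under products of log Calabi--Yau pairs of coregularity zero?
\end{question}

\end{document}
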